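\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Step}{Step}
\newcommand{\z}{\mathfrak z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lw}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Matrix orthogonal polynomials on sets with gaps]
{Szeg\H{o}--Widom asymptotics of matrix orthogonal polynomials with applications to block Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry Szeg\H{o}--Widom theory over to matrix measures whose essential support has finitely or infinitely many gaps. We prove the matrix Szeg\H{o} theorem on every Parreau--Widom set. When the Direct Cauchy Theorem holds, in particular for finite unions of intervals and for homogeneous sets, we obtain strong asymptotics of the orthogonal polynomials on and off the support. Only the Szeg\H{o} and Blaschke conditions are imposed on the measure, and the singular part is arbitrary. The main tools are weighted Hardy spaces of character-automorphic functions and a uniform estimate for the functions of the second kind. As an application, we show that the associated block Jacobi matrix is asymptotic to an almost periodic one with purely absolutely continuous spectrum.
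\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the asymptotics of polynomials orthogonal with respect to a matrix measure of Szeg\H{o} class on a real set with gaps. We begin with the scalar case, which shows what form the answer must take.

Let $E\subset\R$ be compact, with capacity $C$ and equilibrium measure $\rho$. Let $\mu=W\rho+\mu_s$ be a positive measure on $E$, let $P_n$ be its monic orthogonal polynomials, and put $N_n=\|P_n\|_\mu^2$. If $E$ is an interval, Szeg\H{o}'s theorem states that
\[
C^{-2n}N_n\longrightarrow 2\exp\int\log W\,d\rho .
\]
For several intervals there is in general no limit. Widom \cite{W69} showed that $C^{-2n}N_n$ follows an almost periodic sequence, given by extremal problems for multivalued analytic functions on the complement of $E$. Aptekarev \cite{A} related this sequence to finite gap Jacobi matrices. Building on Sodin and Yuditskii \cite{SY}, Peherstorfer and Yuditskii \cite{PY} treated homogeneous sets and infinitely many mass points. Christiansen, Simon and Zinchenko \cite{CSZ} gave a complete treatment of the finite gap Szeg\H{o} class, and Christiansen \cite{C12,C19} continued it for sets with infinitely many gaps.

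Now let $\mu$ take values in the nonnegative $\ell\times\ell$ matrices; see \cite{DPS} for the general theory. On one interval, strong asymptotics are due to Aptekarev and Nikishin \cite{AN} for finitely many mass points, and to Kozhan \cite{K} for infinitely many. For Riemann--Hilbert asymptotics we refer to Dea\~no and Rom\'an \cite{DR}. The matrix Szeg\H{o} function and matrix orthogonal polynomials for several cuts were studied recently by Lahiry \cite{L}. To our knowledge, the problem for the full matrix Szeg\H{o} class has remained open on disconnected sets, even on finite unions of intervals.

One obstacle is that the Szeg\H{o} function of a matrix weight has a unitary monodromy which need not be commutative. The scalar arguments that identify the limit through the Abel map are therefore not available. We keep the weight inside the norm and impose the mass points as linear constraints, so that only scalar characters $\beta$ occur. Each $\beta$ gives an extremal matrix function $F_\beta$ with Gram matrix $Q_\beta$. If $b$ is the complex Green function and $\alpha$ is its character, our main result reads
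\[
C^{-2n}N_n-2Q_{\alpha^n}\longrightarrow0,\qquad C^{-n}b^nP_n-F_{\alpha^n}\longrightarrow0 .
\]

The comparison function \eqref{hn} and the use of a dual problem come from \cite{W69,PY}. For the upper bound we construct no trial polynomials. Instead we estimate the functions of the second kind, uniformly in $n$, by the classical bound for normalized Cauchy transforms in de Branges--Rovnyak spaces \cite{dBR,S}. This handles the singular part and the mass points together.

\subsection{Structure of the paper}
Section 2 collects the results that we quote. The weighted Hardy spaces and their extremal functions are introduced in Section 3, and Section 4 proves a lower and an upper estimate for $N_n$.

The last three sections hold the main results. These are the Szeg\H{o} theorem (Theorem \ref{szego}), the strong asymptotics (Theorem \ref{main}) and the application to block Jacobi matrices (Theorem \ref{jacobi}).

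\begin{remark}
Theorem \ref{szego} holds on every Parreau--Widom set, while Theorems \ref{main} and \ref{jacobi} also assume the Direct Cauchy Theorem. The Szeg\H{o} condition forces the weight to be invertible almost everywhere, and we do not study the asymptotics for weights of smaller rank.
\end{remark}

\subsection{Some notations}
Vectors are columns, and $|\cdot|$ is the Euclidean norm on $\C^\ell$. Normalized Lebesgue measure on the unit circle $\T$ is $m$. The Smirnov class of the unit disk $\D$ is $\mathcal N^+$, and membership is understood entrywise. We use freely that $\mathcal N^+\cap L^p=H^p$, and that an analytic quotient of a function in $\mathcal N^+$ by a Blaschke product is in $\mathcal N^+$.

\section{Preliminaries}

\subsection{Parreau--Widom sets}
Let $E\subset\R$ be compact and regular for the Dirichlet problem. Let $G$ be the Green function of $\Omega=\widehat\C\setminus E$ with pole at infinity, and put
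\[
\Theta(z)=\int\frac{d\rho(x)}{z-x}.
\]
The zeros of $\Theta$ in $\Omega$ are simple. They are $\infty$ and the critical points $c_j$ of $G$, one in each bounded gap. Throughout, $E$ is a \emph{Parreau--Widom set}, that is,
\[
\Lambda_E=\sum_jG(c_j)<\infty .
\]

Let $\z:\D\to\Omega$ be the universal covering with $\z(0)=\infty$ and $\lim_{\zeta\to0}\zeta\z(\zeta)>0$. Let $\Gamma$ be its deck group and $\Gamma^*$ the compact metrizable group of unitary characters of $\Gamma$. A function $F$ has \emph{character} $\beta$ if $F\circ\gamma=\beta(\gamma)F$ for all $\gamma\in\Gamma$. Blaschke products with a $\Gamma$-invariant zero divisor have characters, and so do outer functions with $\Gamma$-invariant modulus.

Let $b$ be the Blaschke product with zeros $\Gamma(0)$ and $b'(0)>0$, and let $\alpha$ be its character. Then $b\z\in H^\infty$ and
\[
|b|=e^{-G\circ\z},\qquad (b\z)(0)=C,\qquad \z(\bar\zeta)=\overline{\z(\zeta)},\qquad b(\bar\zeta)=\overline{b(\zeta)} .
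\]
Let $\Delta$ be the Blaschke product with simple zeros above the $c_j$, so that $|\Delta(0)|=e^{-\Lambda_E}$.

\begin{theorem}[{\cite{Po,SY}}]\label{basic}
The following statements hold.
\begin{enumerate}
\item $b'=\Delta O$, where $O$ is outer and $|O|=\sum_{\gamma\in\Gamma}|\gamma'|$ a.e.\ on $\T$.
\item The measure $\rho$ has support $E$ and a density $\rho'$, and $\Theta(x\pm i0)=\mp i\pi\rho'(x)$ for $\rho$-a.e.\ $x$.
\item There is a $\Gamma$-invariant sign $\epsilon(t)=-\epsilon(\bar t)$ on $\T$ such that $t\mapsto(\z(t),\epsilon(t))$ identifies the $\Gamma$-invariant measurable functions on $\T$ with the measurable functions on $E\times\{\pm\}$. This map takes $m$ to $\rho\times(\frac12,\frac12)$. If $u$ is meromorphic in $\Omega$ and $u\circ\z$ is of bounded type, then $u\circ\z$ has the boundary value $u(\z(t)+\epsilon(t)i0)$ at a.e.\ $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem D]{SY}}]\label{smirnov}
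Let $r$ be meromorphic in $\Omega$ with $\operatorname{Im}r(z)/\operatorname{Im}z>0$ for nonreal $z$. Suppose that its poles $x_k$ are finite points satisfying $\sum G(x_k)<\infty$. Then $r\circ\z$ is an outer function times a quotient of Blaschke products.
\end{theorem}

In particular, $\Theta\circ\z$ is $b\Delta$ times an outer function, and $\log\rho'\in L^1(\rho)$.

\begin{definition}
The \emph{Direct Cauchy Theorem} (DCT) holds on $E$ if $\int u\,dm=u(0)$ for every $\Gamma$-invariant meromorphic function $u$ on $\D$ with $\Delta u\in H^1$.
\end{definition}

The set $E$ is \emph{homogeneous} if $|E\cap(x-\delta,x+\delta)|\ge c\delta$ for some $c>0$, all $x\in E$ and all $0<\delta<1$. Such sets, which include finite unions of intervals, are Parreau--Widom and satisfy DCT \cite{JM,SY}.

\begin{theorem}[{\cite{Hay,Has}, see also \cite{CSYZ}}]\label{hh}
Assume DCT. If $\beta_j\to1$ in $\Gamma^*$, there are $s_j\in H^\infty$ with character $\beta_j$ such that $\|s_j\|_\infty\le1$ and $s_j(0)\to1$.
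\end{theorem}

\subsection{Matrix measures}
Let $\mu$ be a finite nonnegative $\ell\times\ell$ matrix measure with compact support in $\R$. We assume that the support of $\mu$ outside $E$ is a set $X=\{x_k\}$ of isolated points, with masses $M_k=\mu(\{x_k\})\ne0$. Write $\mu=W\rho+\mu_s$ with $\mu_s$ singular to $\rho$. Thus $\mu_s$ includes the masses $M_k$. Put
\[
\mathcal S=\int\log\det W\,d\rho\in[-\infty,\infty),\qquad \Lambda=\sum_kG(x_k)\in[0,\infty].
\]
The \emph{Szeg\H{o} condition} is $\mathcal S>-\infty$, and the \emph{Blaschke condition} is $\Lambda<\infty$. Under the latter, $\Pi$ denotes the Blaschke product with simple zeros above $X$, so that $|\Pi(0)|=e^{-\Lambda}$.

For a $\C^\ell$-valued polynomial $p$ let $\|p\|_\mu^2=\int p^*d\mu\,p$. The matrices $N_n\ge0$ are defined by
\[
e^*N_ne=\min\{\|p\|_\mu^2:\ p(z)=ez^n+\text{lower order terms}\},\qquad e\in\C^\ell .
\]
They increase with $\mu$. Under the Szeg\H{o} condition $N_n>0$, and the minimizer is $P_ne$. Here $P_n=z^nI+\cdots$ is the monic orthogonal polynomial, which satisfies
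\begin{equation}\label{orth}
\int x^j\,d\mu\,P_n=0\quad(0\le j<n),\qquad \int x^n\,d\mu\,P_n=N_n .
\end{equation}
On $\T$ we write $W$ for $W\circ\z$. Note that $W(\bar t)=W(t)$.

\begin{theorem}[{\cite{WM}}]\label{wm}
Under the Szeg\H{o} condition there is a matrix function $D\in H^2$ with outer determinant such that $D^*D=W$ on $\T$. It is unique up to a constant unitary left factor, and $|\det D(0)|^2=e^{\mathcal S}$.
\end{theorem}

It follows that $D^{-1}\in\mathcal N^+$, and that $D\circ\gamma=\chi(\gamma)D$ for a unitary representation $\chi$ of $\Gamma$. Moreover $\log\|D^{-1}\|\in L^1$, because the least eigenvalue of $W$ lies between $\det W/(\tr W)^{\ell-1}$ and $\tr W$.

\section{Weighted Hardy spaces of character-automorphic functions}

In this section and the next, $\mu$ satisfies the Szeg\H{o} and Blaschke conditions.

\subsection{The spaces and their basic properties}
Let $\Lw$ be the Hilbert space of all measurable $F:\T\to\C^\ell$ with finite norm for the inner product
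\[
\langle F_1,F_2\rangle=\int F_2^*WF_1\,dm .
\]
No automorphy is required in $\Lw$. The symbol $\|\cdot\|$, applied to such a function, refers to this norm.

\begin{definition}
For $\beta\in\Gamma^*$, the space $H(\beta)$ consists of the $F\in\mathcal N^+\cap\Lw$ which have character $\beta$ and satisfy $M_kF(\zeta)=0$ whenever $\z(\zeta)=x_k$.
\end{definition}

The map $F\mapsto DF$ is an isometry of $\mathcal N^+\cap\Lw$ onto $H^2(\C^\ell)$. Hence $\mathcal N^+\cap\Lw$ and $H(\beta)$ are closed in $\Lw$, and weak convergence in $\mathcal N^+\cap\Lw$ implies locally uniform convergence in $\D$.

The next lemma is a form of Widom's theorem on flat unitary bundles \cite{W71}. We prove it with the Poincar\'e series of \cite{Po}, since we need the dependence on the bundle.

\begin{lemma}\label{poincare}
For each unitary representation $\omega$ of $\Gamma$ there is a square matrix function $\Phi_\omega\in H^\infty$ with
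\[
\Phi_\omega\circ\gamma=\omega(\gamma)\Phi_\omega,\qquad \|\Phi_\omega\|_\infty\le1,\qquad \Phi_\omega(0)=\Delta(0)I .
\]
If $\omega_j\to\omega$ pointwise on $\Gamma$, then $\Phi_{\omega_j}\to\Phi_\omega$ a.e.\ on $\T$.
\end{lemma}

\begin{proof}
Let $\omega_0$ be $\omega$ divided by the character of $\Delta$, and set
\[
\Phi_\omega=\frac{\Delta b}{b'}\sum_{\gamma\in\Gamma}\omega_0(\gamma)^{-1}\frac{\gamma'}{\gamma}
=\frac1O\sum_{\gamma\in\Gamma}\omega_0(\gamma)^{-1}\,\frac b\gamma\,\gamma' .
\]
Each $b/\gamma$ is inner. By Theorem \ref{basic}(1), the partial sums lie in the unit ball of $H^\infty$, and the series converges absolutely a.e.\ on $\T$. It also converges absolutely and locally uniformly in $\D$, because $\sum_\gamma(1-|\gamma(0)|)<\infty$.

At $\zeta=0$ only the identity contributes, which gives $b'(0)/O(0)=\Delta(0)$. For $\delta\in\Gamma$ we have $(b/b')\circ\delta=\delta'\,b/b'$, and reindexing the sum by $\gamma\delta$ gives the transformation law. The last claim follows by dominated convergence in the series.
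\end{proof}

\subsection{The extremal functions}
Evaluation at $0$ maps $H(\beta)$ onto $\C^\ell$. To see this, take $\Pi v\Phi_\omega e$, where $v$ is outer with $|v|=(1+\tr W)^{-1}$ and the scalar character $\omega$ is chosen so that the product has character $\beta$.

\begin{definition}
$F_\beta$ is the matrix function such that, for each $e\in\C^\ell$, $F_\beta e$ is the element of least norm in $H(\beta)$ with value $e$ at $0$. Its Gram matrix is
\[
Q_\beta=\int F_\beta^*WF_\beta\,dm>0 .
\]
\end{definition}

Thus $F_\beta e$ is orthogonal to all elements of $H(\beta)$ that vanish at $0$.

We shall use the following observation. If $\|s_j\|_{H^\infty}\le1$ and $s_j(0)\to1$, then $\int|s_j-1|^2dm\le2-2\re s_j(0)\to0$. Consequently
\begin{equation}\label{sj}
s_j\to1\ \text{ locally uniformly in }\D,\qquad s_jF\to F\ \text{ for every }F\in\Lw .
\end{equation}

\begin{lemma}\label{cont}
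Assume DCT.
\begin{enumerate}
\item For each $e\in\C^\ell$, the map $\beta\mapsto F_\beta e$ is continuous from $\Gamma^*$ to $\Lw$. In particular $Q_\beta$ is continuous.
\item Let $Y>0$ be $\Gamma$-invariant with $\log Y\in L^1(\T)$. Every $F\in H(\beta)$ is a limit of functions $\widetilde F\in H(\beta)$ with $\widetilde F(0)=F(0)$ and $Y\widetilde F$ bounded on $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_j\to\beta$, and take $s_j$ with character $\beta_j\beta^{-1}$ from Theorem \ref{hh}. The competitors $s_jF_\beta e/s_j(0)$ show that $\limsup\|F_{\beta_j}e\|\le\|F_\beta e\|$. Any weak limit point of $F_{\beta_j}e$ lies in $H(\beta)$ and has value $e$ at $0$. By minimality it equals $F_\beta e$, and the convergence is then in norm. This proves (1).

For (2), let $v_j$ be outer with $v_j(0)>0$ and $|v_j|=\min\{1,j/(Y|F|)\}$. Since $\log^+(Y|F|)\in L^1$, we have $v_j(0)\to1$. By \eqref{sj}, the characters of $v_j$ tend to $1$. Take $s_j$ from Theorem \ref{hh} with the inverse characters. The functions $s_jv_jF/(s_jv_j)(0)$ have the required properties.
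\end{proof}

\section{Estimates for the norms of the orthogonal polynomials}

\subsection{The lower estimate}
For $F\in\Lw$ and $t\in\T$ put
\begin{equation}\label{hn}
h_n[F](t)=b(t)^{-n}F(t)+b(\bar t)^{-n}F(\bar t).
\end{equation}
The reflection $t\mapsto\bar t$ is an isometry of $\Lw$, and $b(\bar t)=b(t)^{-1}$. Therefore
\[
\|h_n[F]\|^2=2\|F\|^2+2\re\int b(t)^{2n}F(t)^*W(t)F(\bar t)\,dm(t).
\]
Since $b(0)=0$, the powers $b^{n}$ tend to zero weak-$*$ in $L^\infty$. It follows that
\begin{equation}\label{RL}
\|h_{n_j}[F_j]\|^2\to2\|F\|^2\qquad\text{if }n_j\to\infty\text{ and }F_j\to F\text{ in }\Lw .
\end{equation}
For a vector polynomial $p$, the function $p\circ\z$ is invariant under the reflection. Hence
\begin{equation}\label{pair}
\langle p\circ\z,h_n[F]\rangle=2\langle b^np\circ\z,F\rangle .
\end{equation}

\begin{lemma}\label{lower}
Let $n_j\to\infty$, $\alpha^{n_j}\to\beta$ and $p_j=C^{-n_j}P_{n_j}e$. Suppose that $\lambda_j=\|p_j\|_\mu^2$ is bounded. Then, along a subsequence, $f_j=b^{n_j}p_j\circ\z$ converges weakly to some $f\in H(\beta)$ with $f(0)=e$. Along any such subsequence, if $F_j\to F$ in $\Lw$, then
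\begin{equation}\label{key}
\|p_j\circ\z-h_{n_j}[F_j]\|^2+\|p_j\|_{\mu_s}^2=\lambda_j-4\re\langle f,F\rangle+2\|F\|^2+o(1).
\end{equation}
In particular, $\liminf\lambda_j\ge2\|f\|^2$ along that subsequence.
\end{lemma}

\begin{proof}
The function $f_j$ is in $H^\infty$ and has character $\alpha^{n_j}$. Also $f_j(0)=e$ and $\|f_j\|^2\le\lambda_j$. So a weak limit point $f$ exists, has character $\beta$, and satisfies $f(0)=e$. If $\z(\zeta)=x_k$, then
\[
f_j(\zeta)^*M_kf_j(\zeta)\le|b(\zeta)|^{2n_j}\lambda_j\longrightarrow0 .
\]
Thus $f\in H(\beta)$. To obtain \eqref{key}, expand the square and use \eqref{RL}, \eqref{pair} and $\lambda_j=\|p_j\circ\z\|^2+\|p_j\|^2_{\mu_s}$. The last claim is the case $F_j=f$.
\end{proof}

\subsection{Normalized Cauchy transforms}
Let $\sigma=\tr\mu$ and $R(z)=\int(x-z)^{-1}d\sigma(x)$. The following bound is classical, see \cite{dBR,S}. We include the proof.

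\begin{lemma}\label{cauchy}
Let $\varphi\in L^2(\sigma)$ and $q(z)=\int(z-x)^{-1}\varphi\,d\sigma$. Then, for either sign,
\[
\int_\R\frac{|q(x\pm i0)|^2}{|R(x+i0)+i|^2}\,dx\le\pi\int|\varphi|^2d\sigma .
\]
\end{lemma}

\begin{proof}
The function $\theta=(R-i)/(R+i)$ is contractive in the upper half-plane $\C_+$. Let $k_w(z)=1/(-2\pi i(z-\bar w))$ be the reproducing kernel of $H^2(\C_+)$, and put
\[
\kappa_w(x)=\frac1{(x-\bar w)\,\overline{(R(w)+i)}},\qquad w\in\C_+ .
\]
Then
\[
\langle\kappa_w,\kappa_z\rangle_{L^2(\sigma)}
=\frac{R(z)-\overline{R(w)}}{(z-\bar w)(R(z)+i)\overline{(R(w)+i)}}
=\pi\bigl(1-\theta(z)\overline{\theta(w)}\bigr)k_w(z).
\]
The kernel $\theta(z)\overline{\theta(w)}k_w(z)$ is positive. So $k_w\mapsto\kappa_w$ extends to an operator from $H^2(\C_+)$ to $L^2(\sigma)$ of norm at most $\sqrt\pi$. Its adjoint sends $\varphi$ to $-q/(R+i)$, which proves the bound for the upper sign. For the lower sign, replace $\varphi$ by $\bar\varphi$.
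\end{proof}

Define a function on $\T$ by
\begin{equation}\label{Y}
Y(t)=\frac{|R(x+i0)+i|}{\sqrt{\rho'(x)}},\qquad x=\z(t).
\end{equation}
It is $\Gamma$-invariant and $Y(\bar t)=Y(t)$. Since $1\le|R(x+i0)+i|\le1+|R(x+i0)|$, Theorem \ref{smirnov} gives $\log Y\in L^1(\T)$.

\subsection{The upper estimate}

\begin{proposition}\label{upper}
Let $n_j\to\infty$ and $F_j\in H(\alpha^{n_j})$ with $F_j(0)=e$. Suppose that $F_j\to F$ in $\Lw$ and that $YF_j$ converges in $L^2(\T;\C^\ell)$. Suppose also that DCT holds, or that every $F_j/(\Delta\Pi)$ is analytic in $\D$. Then
\[
\limsup_{j\to\infty}C^{-2n_j}e^*N_{n_j}e\le2\|F\|^2 .
\]
\end{proposition}

\begin{proof}
Write $n=n_j$, $p=C^{-n}P_ne$ and $\lambda=\|p\|_\mu^2=C^{-2n}e^*N_ne$. Introduce the function of the second kind and its normalization,
\[
q(z)=\int\frac{d\mu(x)\,p(x)}{z-x},\qquad g=b^{-n}\,(q/\Theta)\circ\z .
\]
By \eqref{orth}, $q(z)=C^{-n}N_ne\,z^{-n-1}+O(z^{-n-2})$ at infinity. So $g$ is meromorphic with character $\alpha^{-n}$, and
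\begin{equation}\label{g0}
g(0)=C^{-2n}N_ne .
\end{equation}
The argument has four steps.

\begin{Step}
Let $U$ be outer with $|U|=1/Y$. Then $\widetilde g=\Delta\Pi Ug$ belongs to $H^2(\C^\ell)$ and has norm at most $\sqrt\lambda$.
\end{Step}
Write $d\mu=M\,d\sigma$ with $0\le M\le I$. The entries of $q$ are the Cauchy transforms of the entries of $\varphi=Mp$, and $\int|\varphi|^2d\sigma\le\lambda$.

Each entry of $q$ is a linear combination of four Cauchy transforms of positive measures, with simple poles in $X$. By Theorem \ref{smirnov}, $\Pi\,(q\circ\z)\in\mathcal N^+$. This function is divisible by $b^{n+1}$, and $\Theta\circ\z$ is $b\Delta$ times an outer function. Hence $\Delta\Pi g\in\mathcal N^+$. By Theorem \ref{basic} and Lemma \ref{cauchy},
\[
\int\frac{|g|^2}{Y^2}\,dm\le\frac1{2\pi^2}\sum_\pm\int_E\frac{|q(x\pm i0)|^2}{|R(x+i0)+i|^2}\,dx\le\frac\lambda\pi .
\]

\begin{Step}
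We have
\begin{equation}\label{split}
\langle p\circ\z,h_n[F_j]\rangle=\int F_j(\bar t)^*g(t)\,dm(t)+\int b^{2n}F_j^*g\,dm .
\end{equation}
\end{Step}
For $\rho$-a.e.\ $x$, the Plemelj formula gives
\[
q(x+i0)-q(x-i0)=-2\pi i\,\rho'(x)W(x)p(x).
\]
Divide by $\Theta(x+i0)=-\Theta(x-i0)=-i\pi\rho'(x)$ and use Theorem \ref{basic}(3). The result is
\[
b(t)^ng(t)+b(t)^{-n}g(\bar t)=2W(t)\,p(\z(t))\qquad\text{a.e.\ on }\T .
\]
Multiply on the left by $b(t)^nF_j(t)^*$, integrate, and use \eqref{pair}. The substitution $t\mapsto\bar t$ in one term gives \eqref{split}. Both integrals converge absolutely, because $YF_j$ and $g/Y$ are in $L^2$.

\begin{Step}
The first integral in \eqref{split} equals $\lambda$.
\end{Step}
Put $u(\zeta)=F_j(\bar\zeta)^*g(\zeta)$. Since $b^{-n}F_j$ is $\Gamma$-invariant and conjugation normalizes $\Gamma$, the function $u$ is $\Gamma$-invariant. Also $u\in L^1(\T)$ and $\Delta\Pi u\in\mathcal N^+$.

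If $F_j/(\Delta\Pi)$ is analytic, then so is $u$, because the zero sets of $\Delta$ and $\Pi$ are symmetric under conjugation. In this case $u\in H^1$.

Suppose instead that DCT holds. The residue of $q$ at $x_k$ is $M_kp(x_k)$, and $F_j(\bar\zeta)^*M_k=0$ when $\z(\zeta)=x_k$. So $F_j(\bar\zeta)^*q(\z(\zeta))$ has no poles, and $\Delta u\in H^1$.

In both cases $\int u\,dm=u(0)$, and $u(0)=\lambda$ by \eqref{g0}.

\begin{Step}
The second integral in \eqref{split} has modulus at most $\varepsilon_j\sqrt\lambda$, where $\varepsilon_j\to0$.
\end{Step}
This integral equals $\int\psi_j^*\,b^{2n}\widetilde g\,dm$, where $\psi_j=F_j/\overline{\Delta\Pi U}$. By hypothesis, $\psi_j$ converges in $L^2(\T;\C^\ell)$. Now $b^{2n}\widetilde g\in\zeta^{2n}H^2$. By Step 1, we may take for $\varepsilon_j$ the norm of the projection of $\psi_j$ onto $\zeta^{2n_j}H^2$, and this tends to zero.

\smallskip
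Since $\|p\circ\z\|\le\sqrt\lambda$, the steps combine to
\[
\lambda\le\bigl(\|h_{n_j}[F_j]\|+\varepsilon_j\bigr)\sqrt\lambda .
\]
The proposition now follows from \eqref{RL}.
\end{proof}

\section{The Szeg\H{o} theorem for matrix measures}

Put
\[
w_n=\det\bigl(N_n/(2C^{2n})\bigr).
\]
For $\ell=1$, theorems of the following kind are proved in \cite{CSZ} for finite gap sets and in \cite{C12} for Parreau--Widom sets.

\begin{theorem}\label{szego}
Let $E$ be a Parreau--Widom set, and let $\mu$ be as in Section 2.2.
\begin{enumerate}
\item If $\Lambda<\infty$, then the matrices $C^{-2n}N_n$ are bounded and
\[
\limsup_{n\to\infty}w_n\le\exp(\mathcal S+2\ell\Lambda+4\ell\Lambda_E).
\]
\item If $\mathcal S>-\infty$, then
\[
\liminf_{n\to\infty}w_n\ge\exp(\mathcal S+2\Lambda).
\]
\end{enumerate}
Here $\exp(-\infty)=0$ and $\exp(+\infty)=+\infty$.
\end{theorem}

\begin{proof}
We prove (1), first under the assumption $\mathcal S>-\infty$. By compactness of $\Gamma^*$ it suffices to consider sequences $n_j\to\infty$ along which $\alpha^{n_j}$ converges.

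Fix $\tau>0$, and let $v$ be outer with $v(0)>0$ and
\[
|v|=\min\{1,\tau/(Y\|D^{-1}\|)\}.
\]
Let $\omega_j$ be $\chi\alpha^{n_j}$ divided by the character of $v\Delta\Pi$, and set
\[
\mathbf F_j=v\,\Delta\,\Pi\,D^{-1}\Phi_{\omega_j}.
\]
For $a\in\C^\ell$ we have $\mathbf F_ja\in H(\alpha^{n_j})$, $\|\mathbf F_ja\|\le|a|$ and $Y|\mathbf F_ja|\le\tau|a|$ on $\T$. The value
\[
T=\mathbf F_j(0)=v(0)\Delta(0)^2\Pi(0)D(0)^{-1}
\]
does not depend on $j$.

By Lemma \ref{poincare} and dominated convergence, Proposition \ref{upper} applies to $\mathbf F_ja$. It gives
\[
\limsup C^{-2n_j}a^*T^*N_{n_j}Ta\le2|a|^2 .
\]
So $C^{-2n_j}N_{n_j}$ is bounded, and each of its limit points is at most $2(TT^*)^{-1}$. Consequently
\[
\limsup w_{n_j}\le|\det T|^{-2}=v(0)^{-2\ell}\exp(\mathcal S+2\ell\Lambda+4\ell\Lambda_E).
\]
As $\tau\to\infty$ we have $v(0)\to1$, which proves (1) in this case.

If $\mathcal S=-\infty$, apply what we have proved to $\mu+\delta I\rho\ge\mu$ and let $\delta\downarrow0$. Since $\int\log\det(W+\delta I)\,d\rho\to-\infty$, we obtain $w_n\to0$.

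We turn to (2). Deleting mass points decreases $N_n$, so it is enough to treat finite $X$. Choose $n_j$ along which $w_n$ tends to its lower limit. By (1) and Lemma \ref{lower}, we may assume that $\alpha^{n_j}\to\beta$, that $C^{-2n_j}N_{n_j}\to N$, and that the columns of $C^{-n_j}b^{n_j}P_{n_j}\circ\z$ converge weakly. Their limits form a matrix function $f$ with columns in $H(\beta)$ and $f(0)=I$. Lemma \ref{lower} gives
\[
N\ge2\int f^*Wf\,dm .
\]
Since $M_k\neq0$, the function $\det f$ vanishes above each $x_k$. Hence $\det f/\Pi\in\mathcal N^+$, and $\int\log|\det f|\,dm\ge\Lambda$. By concavity of $\log\det$,
\[
\log\det(N/2)\ge\int\log\det(f^*Wf)\,dm\ge\mathcal S+2\Lambda . \qedhere
\]
\end{proof}

\begin{corollary}
Any two of the following conditions imply the third: the Szeg\H{o} condition, the Blaschke condition, and
\[
0<\liminf w_n\le\limsup w_n<\infty .
\]
\end{corollary}

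\section{Strong asymptotics of matrix orthogonal polynomials}

Apply \eqref{hn} to the columns of $F_{\alpha^n}$. The resulting matrix function is invariant under $\Gamma$ and under $t\mapsto\bar t$. By Theorem \ref{basic}(3) it equals $H_n\circ\z$ for a matrix function $H_n$ on $E$. In other words, $H_n(x)$ is the sum of the boundary values of $b^{-n}F_{\alpha^n}$ on the two sides of $E$.

\begin{theorem}\label{main}
Let $E$ be a Parreau--Widom set on which DCT holds. Let $\mu$ be a matrix measure as in Section 2.2 which satisfies the Szeg\H{o} and Blaschke conditions. Then, as $n\to\infty$:
\begin{enumerate}
\item $C^{-2n}N_n-2Q_{\alpha^n}\to0$.
\item $C^{-n}b^n\,P_n\circ\z-F_{\alpha^n}\to0$ locally uniformly in $\D$.
\item $\displaystyle\int_E(C^{-n}P_n-H_n)^*\,W\,(C^{-n}P_n-H_n)\,d\rho\to0$.
\item $\displaystyle C^{-2n}\int P_n^*\,d\mu_s\,P_n\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
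Fix $e\in\C^\ell$. It is enough to show that each sequence $n_j\to\infty$ has a subsequence along which the four statements hold on $e$. Polarization then gives the matrix statements. So we may assume that $\alpha^{n_j}\to\beta$. We use the notation $p_j$, $\lambda_j$, $f_j$ of Lemma \ref{lower}, and put $F=F_\beta e$.

Let $\widetilde F\in H(\beta)$ satisfy $\widetilde F(0)=e$, with $Y\widetilde F$ bounded. Take $s_j$ with character $\alpha^{n_j}\beta^{-1}$ from Theorem \ref{hh}. Proposition \ref{upper} applies to $s_j\widetilde F/s_j(0)$ and gives $\limsup\lambda_j\le2\|\widetilde F\|^2$. By Lemma \ref{cont}(2) we may let $\widetilde F\to F$. Hence
\begin{equation}\label{ub}
\limsup\lambda_j\le2\|F\|^2 .
\end{equation}

Pass to a subsequence along which $f_j\to f$ weakly. The function $f-F\in H(\beta)$ vanishes at $0$, so $\langle f,F\rangle=\|F\|^2$. By Lemma \ref{cont}(1), $F_j=F_{\alpha^{n_j}}e$ tends to $F$ in $\Lw$. Thus \eqref{key} becomes
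\[
\|p_j\circ\z-h_{n_j}[F_j]\|^2+\|p_j\|^2_{\mu_s}=\lambda_j-2\|F\|^2+o(1).
\]
The left side is nonnegative, so \eqref{ub} forces both sides to tend to zero. Together with the continuity of $Q_\beta$, this proves (1), (3) and (4).

Multiplying by $b^{n_j}$, we also obtain
\[
f_j(t)=F_j(t)+b(t)^{2n_j}F_j(\bar t)+o(1)\qquad\text{in }\Lw .
\]
The middle term tends weakly to zero. Hence $f_j-F_j\to0$ weakly in $\mathcal N^+\cap\Lw$, and therefore locally uniformly in $\D$. This is (2).
\end{proof}

\begin{remark}
Suppose that $X$ is empty. Multiplication by $D$ identifies $H(\beta)$ with the Hardy space of the flat unitary bundle $\chi\beta$. If $K_{\chi\beta}$ is the reproducing kernel of that space, then
\[
F_\beta=D^{-1}K_{\chi\beta}(\cdot,0)K_{\chi\beta}(0,0)^{-1}D(0),\qquad
Q_\beta=D(0)^*K_{\chi\beta}(0,0)^{-1}D(0).
\]
For an interval, $\Gamma$ is trivial. One then recovers $F_\beta=D^{-1}D(0)$ and $Q_\beta=D(0)^*D(0)$, as in \cite{AN}.
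\end{remark}

\section{Block Jacobi matrices in the Szeg\H{o} class}

The orthonormal polynomials $\pi_n=P_nN_n^{-1/2}$ satisfy
\[
x\pi_n=\pi_{n+1}A_{n+1}^*+\pi_nB_n+\pi_{n-1}A_n,
\]
where
\[
A_n=N_{n-1}^{-1/2}N_n^{1/2},\qquad B_n=\int x\,\pi_n^*\,d\mu\,\pi_n .
\]
Every one-sided block Jacobi matrix with spectral measure $\mu$ is equivalent to this one by a block diagonal unitary \cite{DPS}. For $\beta\in\Gamma^*$ define
\[
\mathcal A(\beta)=C\,Q_{\beta\alpha^{-1}}^{-1/2}Q_\beta^{1/2},\qquad
\mathcal B(\beta)=Q_\beta^{-1/2}\Bigl(\int\z\,F_\beta^*WF_\beta\,dm\Bigr)Q_\beta^{-1/2}.
\]

\begin{theorem}\label{jacobi}
Under the assumptions of Theorem \ref{main},
\[
A_n-\mathcal A(\alpha^n)\to0,\qquad B_n-\mathcal B(\alpha^n)\to0 .
\]
The two-sided block Jacobi matrix $J_\infty$ with coefficients $\mathcal A(\alpha^n)$, $\mathcal B(\alpha^n)$, $n\in\mathbb Z$, is almost periodic, and it is periodic if $\alpha$ has finite order. Its spectrum is $E$ and is purely absolutely continuous of multiplicity $2\ell$.
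\end{theorem}

\begin{proof}
By Lemma \ref{cont}, $Q_\beta$, $Q_\beta^{-1}$, $\mathcal A$ and $\mathcal B$ are continuous on the compact group $\Gamma^*$. This gives the almost periodicity. The statement on $A_n$ follows from Theorem \ref{main}(1). By parts (3) and (4) of that theorem,
\[
C^{-2n}\int xP_n^*\,d\mu\,P_n=\int_E xH_n^*WH_n\,d\rho+o(1)=2\int\z\,F_{\alpha^n}^*WF_{\alpha^n}\,dm+o(1).
\]
In the last equality the cross terms tend to zero as in \eqref{RL}, because the columns of the $F_\beta$ range over a compact subset of $\Lw$. This proves the statement on $B_n$.

Let $\Lw_\Gamma$ be the subspace of $\Gamma$-invariant functions in $\Lw$. By Theorem \ref{basic}(3), multiplication by $\z$ on $\Lw_\Gamma$ is unitarily equivalent to multiplication by $x$ on $L^2(\rho;\C^{2\ell})$. It remains to show that $J_\infty$ is the matrix of this operator in an orthonormal basis.

Put $V_n=b^{-n}H(\alpha^n)\subset\Lw_\Gamma$ for $n\in\mathbb Z$. The elements of $H(\alpha^n)$ that vanish at $0$ form the space $bH(\alpha^{n-1})$. So the columns of
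\[
\mathbf e_n=b^{-n}F_{\alpha^n}Q_{\alpha^n}^{-1/2}
\]
are an orthonormal basis of $V_n\ominus V_{n-1}$. Moreover $\bigcap_nV_n=\{0\}$, and $\z V_n\subset V_{n+1}$ because $b\z\in H^\infty$.

Multiplication by $\z$ is selfadjoint, so it is block tridiagonal with respect to the $\mathbf e_n$. Its diagonal blocks are $\mathcal B(\alpha^n)$ by definition. Evaluating $b^n\z\,\mathbf e_{n-1}$ and $b^n\mathbf e_n$ at $0$ shows that the columns of $\z\,\mathbf e_{n-1}-\mathbf e_n\mathcal A(\alpha^n)^*$ lie in $V_{n-1}$. This identifies the off-diagonal blocks.

Finally we show that $\bigcup_nV_n$ is dense in $\Lw_\Gamma$. Let $v$ be outer with
\[
|v|^{-1}=(1+|\Theta\circ\z|)(1+\tr W).
\]
Choose a scalar character $\omega$ so that $u=\Pi v\Phi_\omega$ is $\Gamma$-invariant. Then $ue$ and $(\Theta\circ\z)ue$ belong to $V_0$ for every $e\in\C^\ell$.

Suppose that $\phi\in\Lw_\Gamma$ is orthogonal to all $V_n$. Regard $\psi=u\,\phi^*We$ as a pair of functions $\psi_\pm$ on $E$. Both $\psi$ and $(\Theta\circ\z)\psi$ are integrable and annihilate all polynomials in $\z$. By Theorem \ref{basic}(2), this means that
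\[
\psi_++\psi_-=0,\qquad \rho'\,(\psi_+-\psi_-)=0\qquad\rho\text{-a.e.}
\]
So $\psi=0$ for every $e$. Since $u\ne0$ and $W$ is invertible almost everywhere, $\phi=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A.~I. Aptekarev, \emph{Asymptotic properties of polynomials orthogonal on a system of contours, and periodic motions of Toda lattices}, Math. USSR-Sb. \textbf{53} (1986), 233--260.

\bibitem{AN} A.~I. Aptekarev and E.~M. Nikishin, \emph{The scattering problem for a discrete Sturm--Liouville operator}, Math. USSR-Sb. \textbf{49} (1984), 325--355.

\bibitem{dBR} L.~de Branges and J.~Rovnyak, \emph{Square summable power series}, Holt, Rinehart and Winston, 1966.

\bibitem{C12} J.~S. Christiansen, \emph{Szeg\H{o}'s theorem on Parreau--Widom sets}, Adv. Math. \textbf{229} (2012), 1180--1204.

\bibitem{C19} J.~S. Christiansen, \emph{Dynamics in the Szeg\H{o} class and polynomial asymptotics}, J. Anal. Math. \textbf{137} (2019), 723--749.

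\bibitem{CSYZ} J.~S. Christiansen, B.~Simon, P.~Yuditskii and M.~Zinchenko, \emph{Asymptotics of Chebyshev polynomials, II. DCT subsets of $\R$}, Duke Math. J. \textbf{168} (2019), 325--349.

\bibitem{CSZ} J.~S. Christiansen, B.~Simon and M.~Zinchenko, \emph{Finite gap Jacobi matrices, II. The Szeg\H{o} class}, Constr. Approx. \textbf{33} (2011), 365--403.

\bibitem{DPS} D.~Damanik, A.~Pushnitski and B.~Simon, \emph{The analytic theory of matrix orthogonal polynomials}, Surv. Approx. Theory \textbf{4} (2008), 1--85.

\bibitem{DR} A.~Dea\~no and P.~Rom\'an, \emph{Asymptotics of matrix orthogonal polynomials on the real line}, arXiv:2508.04908.

\bibitem{Has} M.~Hasumi, \emph{Hardy classes on infinitely connected Riemann surfaces}, Lecture Notes in Math. 1027, Springer, 1983.

\bibitem{Hay} M.~Hayashi, \emph{Invariant subspaces on Riemann surfaces of Parreau--Widom type}, Trans. Amer. Math. Soc. \textbf{279} (1983), 737--757.

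\bibitem{JM} P.~W. Jones and D.~E. Marshall, \emph{Critical points of Green's function, harmonic measure, and the corona problem}, Ark. Mat. \textbf{23} (1985), 281--314.

\bibitem{K} R.~Kozhan, \emph{Szeg\H{o} asymptotics for matrix-valued measures with countably many bound states}, J. Approx. Theory \textbf{162} (2010), 1211--1224.

\bibitem{L} S.~Lahiry, \emph{Matrix Szeg\H{o} function and matrix orthogonal polynomials for multiple cuts}, arXiv:2608.11043.

\bibitem{PY} F.~Peherstorfer and P.~Yuditskii, \emph{Asymptotic behavior of polynomials orthonormal on a homogeneous set}, J. Anal. Math. \textbf{89} (2003), 113--154.

\bibitem{Po} Ch.~Pommerenke, \emph{On the Green's function of Fuchsian groups}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{2} (1976), 409--427.

\bibitem{S} D.~Sarason, \emph{Sub-Hardy Hilbert spaces in the unit disk}, Wiley, 1994.

\bibitem{SY} M.~Sodin and P.~Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions}, J. Geom. Anal. \textbf{7} (1997), 387--435.

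\bibitem{W69} H.~Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

\bibitem{W71} H.~Widom, \emph{$H_p$ sections of vector bundles over Riemann surfaces}, Ann. of Math. \textbf{94} (1971), 304--324.

\bibitem{WM} N.~Wiener and P.~Masani, \emph{The prediction theory of multivariate stochastic processes, I}, Acta Math. \textbf{98} (1957), 111--150.

\end{thebibliography}

\end{document}
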